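\documentclass{article}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\DeclareMathOperator{\so}{so}
\DeclareMathOperator{\rk}{rk}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathbb G}
\newcommand{\bv}[1]{\|#1\|}
\setlist[enumerate,1]{label={\rm(\arabic*)},ref={(\arabic*)}}
\title{Countable groups and a largest intermediate sequential order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that it is consistent that there are countable sequential groups of every sequential order up to and including $\omega+1$, while every countable sequential group of larger order has order $\omega_1$. The same is true with any infinite countable ordinal closed under multiplication in place of $\omega$.
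\end{abstract}

\section{Introduction}
The sequential order of a space counts how many times one must pass to limits of sequences to reach the closure of an arbitrary set. In general spaces it takes every value up to $\omega_1$. In topological groups its possible values depend on set theory. Metrizable groups have order at most $1$, the free topological group over a convergent sequence has order $\omega_1$ (see~\cite{OT}), and P.~Nyikos~\cite{Ny} asked whether any intermediate value occurs.

A.~Shibakov showed in~\cite{S96} and~\cite{S98} that under CH all the values are attained by countable groups. In~\cite{S17}, using the methods by which M.~Hru\v s\'ak and U.~A.~Ramos-Garc\'ia~\cite{HRG} solved Malykhin's problem, he built a model with no groups of intermediate order. Countable ones are also absent under the Invariant Ideal Axiom~\cite{HS} and in the Cohen model~\cite{SC}, although the latter may contain uncountable ones. Each of these results gives either all the intermediate orders for countable groups or none. They leave open whether the existence problems for different orders are equivalent.

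We show that they are not. Let $\lambda$ be any of the countable ordinals $\omega,\omega^\omega,\omega^{\omega^2},\dots$ closed under multiplication. In a ccc extension of any model of CH the sequential orders of countable groups are exactly
\[
0,\ 1,\ 2,\ \dots,\ \lambda,\ \lambda+1,\quad\text{and}\quad\omega_1
\]
(see Theorem~\ref{main}). Thus there may be a largest intermediate order, and the set of orders has uncountably many consistent values.

We add $\omega_1$ generic convergent sequences to some boolean groups and then, in $\omega_2$ steps, enough neighborhoods of zero. A countable group $H$ of large order has to borrow its neighborhoods from these. This lets us describe the convergent sequences of $H$ by finite subsets of the generic sequences. If $\so(H)>\lambda+1$, the subsets of any fixed size describe, locally, only a nowhere dense part of $H$. The groups we wish to keep only need subsets of bounded size, so closed trees of arbitrary rank can be forced into $H$ without harming them.

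The idea of testing a group against $\omega_2$ Cohen reals comes from~\cite{SC}, whose argument is in turn credited to Barman and Dow. Our trees are variants of the scaffolds of~\cite{S17}. The two kinds of iterands are modeled on Kunen's forcing for splitting a gap and on Mathias forcing, and they are combined by Shelah's method of iteration with partial memory.

\section{Definitions and terminology}
For forcing we refer to~\cite{Ku}. Spaces are Hausdorff. Put $[A]_0=A$, let $[A]_{\eta+1}$ be the set of limits of sequences in $[A]_\eta$, and take unions at limit ordinals. A space $X$ is \emph{sequential} if there is an $\eta$ such that $[A]_\eta=\overline A$ for all $A\subseteq X$, and $\so(X)$ is the least such $\eta$. The product of a sequential space and a compact metrizable space is sequential. In an abelian group $\Sigma^nB$ is the set of sums of at most $n$ elements of $B$, so $0\in\Sigma^nB$.

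A \emph{tree} is countable, rooted and well founded, and each node is either a leaf or has infinitely many children. The \emph{cone} of $\nu$ consists of $\nu$ and the nodes below it. The \emph{leg} of a non-leaf $\nu$ consists of $\nu$ and its children. A \emph{subtree} keeps the root and infinitely many children of each non-leaf it keeps. Leaves have rank $0$, and otherwise $\rk\nu=(\sup_k\rk\nu_k)+1$, where the $\nu_k$ are the children of $\nu$. Whenever ranks are mentioned we require $\rk\nu_k$ to be nondecreasing in $k$, so that passing to a subtree does not change ranks. The first lemma is an immediate induction.

\begin{lemma}\label{tree}
Let a tree $T$ be a subset of a space. Suppose the children of each non-leaf converge to it and every convergent sequence in $T$ has a subsequence in a leg. If $A$ is the set of leaves then $[A]_\eta=\{\nu:\rk\nu\le\eta\}$.
\end{lemma}

The next lemma is due to Shibakov (see~\cite{S17} and~\cite{SC}). We include a short proof.

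\begin{lemma}[\cite{S17}]\label{nwd}
Let $H$ be a countable nondiscrete sequential group with $\so(H)<\omega_1$. Given countably many nowhere dense sets, there is an injective sequence converging to $1$ that meets each of them in a finite set.
\end{lemma}
\begin{proof}
Otherwise, taking translates, we find increasing closed nowhere dense sets $N_k$ such that every convergent sequence has a subsequence in some $N_k$. We show by induction on $\eta<\omega_1$ that for each closed nowhere dense $N$ there is a dense $A$ with $[A]_\eta\cap N=\varnothing$. For $N=\{1\}$ this contradicts $\so(H)<\omega_1$.

For $\eta=0$ take $H\setminus N$. For $\eta>0$ choose nondecreasing $\eta_k$ with $\sup(\eta_k+1)=\eta$. Let $O_k\subseteq H\setminus N$ be a closed neighborhood of the $k$-th point of $H\setminus N$, and let $A_k$ be the trace on $O_k$ of a dense set that works for $\eta_k$ and $N_k$. Then $A=\bigcup A_k$ is dense. For $\zeta<\eta$ each $N_j$ meets only finitely many $[A_k]_\zeta$. By induction $[A]_\zeta=\bigcup_k[A_k]_\zeta\subseteq\bigcup_kO_k$ for all $\zeta\le\eta$.
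\end{proof}

\begin{definition}
A space has \emph{property (P)} if, given countably many increasing open covers $\langle O_{i,k}:k\in\omega\rangle$, every point has a neighborhood that is contained in a member of each cover.
\end{definition}

The following lemma says, roughly, that a space of small order cannot parametrize an open part of a group of large order.

\begin{lemma}\label{test}
Let $\lambda<\omega_1$ and let $H$ be a countable sequential group with $\so(H)>\lambda+1$. There are a metric $d$ generating a coarser topology on $H$ and countably many pairs $(\nu,D_\nu)$, with $\nu$ in the $d$-closure of $D_\nu\subseteq H$, that have the properties below. Call a sequence \emph{forbidden} if it lies in some $D_\nu$ and $d$-converges to $\nu$.
\begin{enumerate}[series=cond]
\item\label{t.closed} If $p(\nu,k)\in D_\nu$ and $d(p(\nu,k),\nu)<2^{-k}$ for all $\nu$ and $k$, then the set of all $p(\nu,k)$ is closed in $H$ and omits $1$.
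\item\label{t.nwd} Let $X$ be a countable regular space with (P) such that $\so(X\times L)\le\lambda$ for every countable compact $L$. Let $R\subseteq X\times H$ be closed. Suppose that $\langle w_i\rangle$ is not forbidden whenever $h\in R[X]$, $\langle g_i\rangle$ converges in $X$ and $(g_i,hw_i)\in R$ for all $i$. Then each point of $X$ has a neighborhood $N$ such that $R[N]$ is nowhere dense.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega$ be the underlying set of $H$. As $H$ is zero-dimensional, countably many clopen sets generate a coarser metrizable topology. Let $d$ be a metric for it. Choose $A$ with $1\in\overline A\setminus[A]_{\lambda+1}$, and for $h\in\overline A$ let $o(h)$ be the least $\eta$ with $h\in[A]_\eta$. For a limit $\gamma>0$ fix a sequence $\gamma[k]$ increasing to $\gamma$. For other $\gamma$ put $\gamma[k]=\gamma-1$, allowing the value $-1$.

We build a tree $T\subseteq H$ with labels $\gamma(\nu)$ such that $o(\nu)\ge\gamma(\nu)+2$. The root is $1$ and has label $\lambda$. Nodes labeled $-1$ are leaves. The children of any other node $\nu$ are the terms $\mu$ of a sequence converging to $\nu$ with $\gamma(\nu)<o(\mu)<o(\nu)$. Put $\gamma(\mu)=\gamma(\nu)$ if $o(\mu)\ge\gamma(\nu)+2$, and $\gamma(\mu)=\gamma(\nu)[\mu]$ otherwise. We confine the cones of the children to disjoint $d$-clopen sets that omit $\nu$ and $d$-converge to it. Then $T$ is $d$-compact and its cones are relatively clopen. Let $D_\nu$ consist of the $\mu$ below $\nu$ with $o(\mu)\le\gamma(\nu)$, and keep the pairs for which $\nu$ is in the $d$-closure of $D_\nu$.

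Suppose an injective sequence of points $p(\nu,k)$ converges in $H$. Its limit is a node $\mu$, and almost all its terms are below $\mu$. Each of the finitely many $\nu$ strictly above $\mu$ contributes finitely many terms. Labels do not increase down the tree, so almost all terms are in $[A]_{\gamma(\mu)}$. This contradicts $o(\mu)\ge\gamma(\mu)+2$ and proves~\ref{t.closed}.

For~\ref{t.nwd}, add countably many clopen sets to obtain a finer metric $d'$ whose topology is invariant under left translations and makes $R$ closed in $X\times(H,d')$. Let $\{O_k\}$ be a decreasing $d'$-base at $1$. Trimming from the root down, choose a $d'$-compact subtree $T'$. Fix $h\in R[X]$ and let
\[
E=\{(g,w)\in X\times T': w\text{ is a leaf and }(g,hw)\in R\}.
\]
We claim that, in $X\times(T',d')$, if $(g,w)\in[E]_\eta$ then $\gamma(w)<\eta$. Only the successor step needs an argument. Let $(g_i,w_i)\to(g,w)$ with $(g_i,w_i)\in[E]_\eta$. We may assume that the $w_i$ are distinct and below $w$. Since $(g_i,hw_i)\in R$, no subsequence of $\langle w_i\rangle$ is forbidden, so we may assume $o(w_i)>\gamma(w)$. All nodes strictly between $w$ and $w_i$ then have label $\gamma(w)$, so $\gamma(w_i)$ is $\gamma(w)$ or $\gamma(w)[w_i]$. Hence $\gamma(w)\le\sup(\gamma(w_i)+1)\le\eta$.

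It follows that $\overline E=[E]_\lambda$ misses $X\times\{1\}$. The sets of those $g$ that have a neighborhood whose product with $O_k$ misses $E$ thus form an increasing open cover of $X$. Applying (P) to these covers, for all $h\in R[X]$, we get a closed neighborhood $N'$ of the given point with the following property: for each $h\in R[X]$ there is a $k$ such that $hw\notin R[N']$ for all leaves $w\in T'\cap O_k$. The leaves of $T'$ accumulate at $1$ in $H$, so $R[N']$ has empty interior.

For $h\notin R[N']$ consider the sets of those $g$ that are outside $N'$ or have a neighborhood whose product with $hO_k$ misses $R$. They also form an increasing open cover. A second use of (P) gives a neighborhood $N\subseteq N'$ with $\overline{R[N]}\subseteq R[N']$.
\end{proof}

\section{Generic sequences and constraints}
From now on $V$ is a model of CH, $\lambda$ is an infinite countable ordinal closed under multiplication, and $\lambda_1<\lambda_2<\cdots$ have supremum $\lambda$.

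Let $2\le\alpha\le\lambda+1$. If $\alpha$ is a successor let $W_\alpha$ be a tree of rank $\alpha$. Otherwise let it be the disjoint union of a sequence of trees whose positive ranks increase to $\alpha$. Let $G_\alpha=[W_\alpha]^{<\omega}$ be the boolean group with basis $W_\alpha$. Enumerate the cones, and let $B_k$ be the subgroup of all elements that meet each of the first $k$ cones in a set of even size. The $B_k$ define a metrizable group topology $\rho$. Every cone is $\rho$-compact and relatively open in $W_\alpha$. We use the same letters $B_k$ and $\rho$ for all $\alpha$ and for finite products.

An \emph{index} is a pair $c=(\alpha,m)$ with $1\le m\le\infty$. It is \emph{finite} if $m<\infty$, and $c^*$ denotes $(\alpha,\infty)$. Each index will give a topology on $G_\alpha$. The infinite indices give our examples, and the finite ones are auxiliary. For finite $c$ define $F_c\subseteq\hat F_c\subseteq G_\alpha$ as follows.
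\begin{itemize}
\item If $\alpha\le\lambda$, then $F_c=\hat F_c$ is the union of the first $m$ trees of $W_\alpha$ (all of $W_\alpha$ for a successor $\alpha$).
\item If $\alpha=\lambda+1$, let $\Lambda_m$ be the set of nodes of rank at most $\lambda_m$, and put $F_c=\Sigma^m\Lambda_m$ and $\hat F_c=\Sigma^mW_\alpha$.
\end{itemize}
The \emph{$c$-bounded} sets are the finite unions of legs of $W_\alpha$. When $c=(\lambda+1,m)$ is finite we also allow in these unions the sets $\operatorname{cone}(\nu)\setminus\Lambda_m$, where $\nu$ is not the root. Bounded sets and the sets $\hat F_c$ are $\rho$-compact. Fix increasing cofinal sequences $W_c^n$ of $c$-bounded sets with $W^n_{c^*}\subseteq W^n_c$.

Let $\Omega$ be the disjoint union, over all indices $c=(\alpha,m)$, of copies $\Omega_c$ of $G_\alpha\setminus\{0\}$. We identify $\Omega$ with $\omega$. For $x\subseteq\Omega$ let $x^c\subseteq G_\alpha$ be the trace of $x$ on $\Omega_c$, and put
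\[
x_c=x^c\cup x^{c^*},\qquad K_c(x,n)=\Sigma^n(W^n_c\cup x_c),\qquad K^-_c(x,n)=\Sigma^n(W^n_c\cup x^{c^*}).
\]

A \emph{family} will mean a closed, possibly empty, $Z\subseteq2^\Omega$ that contains all subsets of its members. It is determined by its finite members and is reinterpreted accordingly in extensions. Its \emph{section} at $x$ is $Z/x=\{y:x\cup y\in Z\}$. The \emph{ground families} are those defined by one of the following conditions on $x$, where $n,k\in\omega$ and $e\subseteq G_\alpha$ is finite.
\begin{enumerate}[resume=cond]
\item\label{g.rho} $x^c\subseteq B_k$, for any index $c$;
\item\label{g.wit} $F_c\cap K_c(x,n)\subseteq\Sigma^kW^k_{c^*}$, for a finite $c$;
\item\label{g.sep} $\Sigma^nx^c\cap(\hat F_c+K^-_c(x,n))\subseteq e$, for a finite $c$.
\end{enumerate}
Given $c$ and $n$, a finite $x$ satisfies~\ref{g.wit} and~\ref{g.sep} for large enough $k$ and $e$. When $\alpha=\lambda+1$ this uses that $\Lambda_m\cap W^n_c$ is covered by finitely many legs.

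The forcing $\mathbb L$ adds sets $C_\xi\subseteq\Omega$ for $\xi<\omega_1$. A condition is $(u,m,\bar\sigma,Z)$, where $u\subseteq\omega_1$ is finite, $m\in\omega$, $\sigma_\xi\subseteq m$ for $\xi\in u$, and $Z\ne\varnothing$ is a finite intersection of sections of ground families at finite sets. It is extended by $(u',m',\bar\sigma',Z')$ if $u'\supseteq u$, $m'\ge m$, $\sigma'_\xi\cap m=\sigma_\xi$ for $\xi\in u$, and $Z'\subseteq Z/\bigcup_{\xi\in u}(\sigma'_\xi\setminus m)$. Write $C_u=\bigcup_{\xi\in u}C_\xi$; the letters $u$ and $v$ always denote finite subsets of $\omega_1$. A condition is in the generic filter exactly when $C_\xi\cap m=\sigma_\xi$ for $\xi\in u$ and $C_u\setminus m\in Z$.

Let $\X_\varepsilon$ consist of the sets $\sigma\cup(C_u\setminus m)$ with $\sigma$ finite and $u\cap\varepsilon=\varnothing$, and put $\X=\X_0$.

\begin{definition}
A family $Z$ is a \emph{constraint above $\varepsilon$} if for all $x\in Z\cap\X_\varepsilon$ and all $u$ disjoint from $\varepsilon$ there is an $m$ with $x\cup(C_u\setminus m)\in Z$.
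\end{definition}

\begin{lemma}\label{ground}
Ground families are constraints above $0$. If $x\in\X$ then every $x^c\setminus B_k$ is finite, and for all finite $c$ and all $n$ the set $x$ satisfies~\ref{g.wit} and~\ref{g.sep} for some $k$ and $e$.
\end{lemma}
\begin{proof}
A condition $(u,m,\bar\sigma,Z')$ with $u$ and $m$ large decides $s=x\cap m$. Let $Z$ be a ground family. If $s\notin Z$ then $x\notin Z$. If $s\in Z$, replacing $Z'$ by $Z'\cap(Z/s)$ forces $x\cup(C_u\setminus m)\in Z$. This gives the first and the last claims. For the remaining one intersect $Z'$ with the family~\ref{g.rho}.
\end{proof}

For indices $c_i=(\alpha_i,m_i)$, $i<k$, let $X=\prod G_{c_i}$ denote the group $\prod G_{\alpha_i}$ with the topology determined by the $\rho$-compact sets $K_X(x,n)=\prod K_{c_i}(x,n)$, where $x\in\X$. We call these sets \emph{standard} and call $X$ a \emph{product}. It is a \emph{block} if all $c_i$ are finite; the trivial group is a block. Put $H_\alpha=G_{(\alpha,\infty)}$.

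The topology of a product is sequential, translation invariant and finer than $\rho$, and each convergent sequence has a subsequence in a standard set. We use the same standard sets in all further extensions. Thus being open and being a constraint are absolute. By~\ref{g.sep}, for finite $c$ and $x\in\X$,
\begin{enumerate}[resume=cond]
\item\label{lf} each standard subset of $H_\alpha$ meets the closed set $g+\hat F_c+K_c^-(x,n)$ for only finitely many $g\in\Sigma^nx^c$. Hence any union of these sets is closed in $H_\alpha$.
\end{enumerate}

For $g\in X$ let $x\cup g$ be $x$ together with the nonzero coordinates of $g$, the $i$-th one placed in $\Omega_{c_i}$. The \emph{link} of $Z$ at $x$ in $X$ is $\{g\in X:x\cup g\in Z\}$.

\begin{definition}
A constraint $Z$ above $\varepsilon$ is \emph{open} if its links at members of $\X_\varepsilon$ in blocks are open and it has a \emph{support}, that is, a finite set of finite indices such that whether $x\in Z$ depends only on the sets $x_c$ for $c$ in the support.
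\end{definition}

Constraints above $\varepsilon$, and open ones, are closed under finite intersections and under sections at members of $\X_\varepsilon$.

A \emph{term on $X$ below $\varepsilon$} is a map of the form
\[
\kappa(x)=\bigl((K_X(C_v,n)+e)\cap(g+B_k)\bigr)+\prod_i\Sigma^n(x_{c_i}\cap B_k),
\]
where $v\subseteq\varepsilon$, $e\subseteq X$ is finite and $g\in X$. There are countably many terms below each $\varepsilon<\omega_1$. The set $\kappa(x)$ is the union of the $\kappa(\sigma)$ for finite $\sigma\subseteq x$. Terms have the following properties, where $x\in\X$.
\begin{enumerate}[resume=cond]
\item\label{k.tail} The sets $\kappa(x\cup(C_u\setminus m))$ are compact and decrease to $\kappa(x)$ as $m\to\infty$.
\item\label{k.cont} If $g'_i\to g'$ in some product and $g_i\in\kappa(x\cup g'_i)$, then a subsequence of $\langle g_i\rangle$ converges in $X$ to a point of $\kappa(x\cup g')$.
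\item\label{k.small} Given $\varepsilon$, a standard $K\subseteq X$ and $g\in X$, there is a $u$ disjoint from $\varepsilon$ such that, whenever $C_u\setminus x$ is finite, there are a standard $K'$ and, for all large $k$, terms $\kappa$ below $\varepsilon$ with
\[
K\cap(g+B_k)\subseteq\kappa(x)\subseteq K'\cap(g+B_k).
\]
In particular, $\kappa(x)$ can be put inside any neighborhood of $g$.
\end{enumerate}
Here~\ref{k.tail} follows from Lemma~\ref{ground}, and~\ref{k.cont} holds because $B_k$ is clopen. For~\ref{k.small}, let $K\subseteq K_X(C_v\cup C_u,n)$ with $v\subseteq\varepsilon$ and $u\cap\varepsilon=\varnothing$. Take $e=\prod\Sigma^n((C_u)_{c_i}\setminus B_k)$ and $K'=K_X(C_v\cup C_u\cup x,3n)$.

\begin{lemma}\label{thick}
Let $\kappa$ be a term on $X$. If $O\subseteq X$ is open then $Z(O,\kappa)=\{x:\kappa(x)\subseteq O\}$ is a constraint above $0$, and its links at members of $\X$ are open in all products. If $X$ is a block and $Z$ is an open constraint above $\varepsilon$ then so is
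\[
Z^\kappa=\{x:x\cup g\in Z\text{ for all }g\in\kappa(x)\}.
\]
\end{lemma}
\begin{proof}
The first statement follows from~\ref{k.tail} and~\ref{k.cont}. Let $x\in Z^\kappa\cap\X_\varepsilon$ and $u\cap\varepsilon=\varnothing$. The links of $Z$ at $x\cup(C_u\setminus m)$ in $X$ are open, increase with $m$, and cover $\kappa(x)$. By~\ref{k.tail}, for large $m$ the $m$-th link contains $\kappa(x\cup(C_u\setminus m))$. So $Z^\kappa$ is a constraint. Its links in a block $X'$ are open by~\ref{k.cont}, since the links of $Z$ in $X'\times X$ are open. A support of $Z$ together with the indices of $X$ is a support of $Z^\kappa$.
\end{proof}

We now describe the two kinds of iterands. Each depends on an ordinal $\varepsilon<\omega_1$ and on a countable datum.

A \emph{datum of type I} consists of a product $X$, a closed $A\subseteq X\setminus\{0\}$, and increasing open covers $\langle O_{i,k}:k\in\omega\rangle$ of $X$, $i\in\omega$. A condition is a pair $(K,f)$. Here $K\ni0$ is a finite union of sets $\kappa(x)$, with $\kappa$ a term on $X$ below $\varepsilon$ and $x\in\X_\varepsilon$, and $f\in\omega^{<\omega}$. We require $(K+K)\cap A=\varnothing$ and $K\subseteq O_{i,f(i)}$ for $i<|f|$. Stronger conditions have larger $K$ and $f$. Let $N$ and $f^*$ be the unions of the two coordinates over the generic filter.

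\begin{lemma}\label{typeI}
The set $N$ is open, $(N+N)\cap A=\varnothing$, and $N\subseteq O_{i,f^*(i)}$ for all $i$. A condition $(K,f)$ is in the generic filter if and only if $K\subseteq N$ and $f\subseteq f^*$.
\end{lemma}
\begin{proof}
As $K$ is compact, $f$ can always be extended. Let $g\in K$ and let $K_1$ be standard. Apply~\ref{k.small} to $K_1$ and $g$. For large $k$ the set $\kappa(x)$ misses the closed set $K+A$ and lies in $O_{i,f(i)}$ for $i<|f|$, while $\kappa(x)+\kappa(x)\subseteq(K'+K')\cap B_k$ misses $A$. Thus $(K\cup\kappa(x),f)$ is a condition, and by genericity $N$ is open. A condition with $K\subseteq N$ and $f\subseteq f^*$ is compatible with every member of the filter and so belongs to it. The rest is clear.
\end{proof}

A \emph{datum of type II} consists of infinite sets $\ell_s\subseteq\omega$, $s\in\omega$, and open constraints $\Theta^j\supseteq\Theta^j_t$ above $\varepsilon$, where $t\in\omega$ and $j$ ranges over a countable set, such that:
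\begin{enumerate}[resume=cond]
\item\label{d.supp} for each $j$ the constraints $\Theta^j$ and $\Theta^j_t$, $t\in\omega$, have a common support;
\item\label{d.thick} for each $j$ and each term $\kappa$ on a block below $\varepsilon$ there is a $j'$ with $\Theta^{j'}=(\Theta^j)^\kappa$ and $\Theta^{j'}_t=(\Theta^j_t)^\kappa$ for all $t$;
\item\label{d.proper} if $p$ is a finite set of pairs $(j,x)$ with $x\in\X_\varepsilon\cap\Theta^j$, then each $\ell_s$ contains infinitely many $t$ that are \emph{allowed by $p$}, meaning that $x\in\Theta^j_t$ for all $(j,x)\in p$.
\end{enumerate}
A condition is a triple $(n,e,p)$ with $e\subseteq n\in\omega$ and $p$ as in~\ref{d.proper}. It is extended by $(n',e',p')$ if $n'\ge n$, $p'\supseteq p$, $e'\cap n=e$, and the members of $e'\setminus e$ are allowed by $p$. Let $M\subseteq\omega$ be the generic set and put $Z_{j,n}=\Theta^j\cap\bigcap_{t\in M\setminus n}\Theta^j_t$. By genericity,
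\begin{enumerate}[resume=cond]
\item\label{M} every $M\cap\ell_s$ is infinite, and each $x\in\X_\varepsilon\cap\Theta^j$ is in $\Theta^j_t$ for almost all $t\in M$.
\end{enumerate}
A condition $(n,e,p)$ is in the generic filter if and only if $M\cap n=e$ and $x\in Z_{j,n}$ for all $(j,x)\in p$.

\begin{lemma}\label{typeII}
Each $Z_{j,n}$ is an open constraint above $\varepsilon$.
\end{lemma}
\begin{proof}
Let $x\in Z_{j,n}\cap\X_\varepsilon$ and $u\cap\varepsilon=\varnothing$. Choose $m$ with $x\cup(C_u\setminus m)\in\Theta^j$. By~\ref{M} this set is in $\Theta^j_t$ for all but finitely many $t\in M\setminus n$, and increasing $m$ takes care of those. So $Z_{j,n}$ is a constraint. It has a support by~\ref{d.supp}.

Let $X$ be a block, $g\in X$, $x\cup g\in Z_{j,n}$, and let $K\subseteq X$ be standard. Take $u$ from~\ref{k.small}. By what we just proved we may enlarge $x$ so that $C_u\setminus x$ is finite. There is then a term $\kappa$ below $\varepsilon$ such that $\kappa(x)$ contains some $K\cap(g+B_k)$ and lies in the link of $\Theta^j$ at $x$. So $x\in(\Theta^j)^\kappa$. By~\ref{d.thick} and~\ref{M}, $\kappa(x)$ lies in the link of $\Theta^j_t$ at $x$ for almost all $t\in M\setminus n$. The finitely many remaining links are open and contain $g$. Hence the link of $Z_{j,n}$ at $x$ contains $K\cap(g+B_k)$ for large $k$.
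\end{proof}

\section{The iteration}
We add reals $r_i$ for $i<\omega_2$. For $\xi<\omega_1$ the real $r_\xi$ is $C_\xi$, added by $\mathbb L$. Each $i\ge\omega_1$ is assigned, in $V$, a countable \emph{memory} $a(i)\subseteq i$, an ordinal $\varepsilon(i)\subseteq a(i)\cap\omega_1$, and a Borel function $\Psi_i$ of $\langle r_j:j\in a(i)\rangle$. A set $a\subseteq\omega_2$ from $V$ is \emph{closed} if $a\cap\omega_1$ is an ordinal and $a(i)\subseteq a$ for all $i\in a\setminus\omega_1$. Memories are required to be closed. Put $a^+=a\cup\omega_1$ and $V_a=V[\langle r_i:i\in a\rangle]$.

Suppose the value of $\Psi_i$ is a datum of type II for $\varepsilon(i)$, or a datum of type I whose product is a block. Then $Q_i$ is the corresponding forcing with $\varepsilon=\varepsilon(i)$. For $i<\omega_1\cdot2$, and only for these $i$, we also accept data of type I whose product is some $H_\alpha$. In all other cases $Q_i$ is Cohen forcing. The real $r_i$ records which case occurred and codes, bit by bit, the generic object: $N$ and the graph of $f^*$, or $M$, or the Cohen real.

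Using CH we arrange the following. Each pair consisting of an $\varepsilon<\omega_1$ and a Borel function of countably many $r_j$ is used at some $i$, and at some $i<\omega_1\cdot2$ if all these $j$ are below $\omega_1\cdot2$. Also, $\omega_2$ many coordinates have empty memory and add Cohen reals.

The poset $Q_i$ belongs to $V_{a(i)^+}$ and is the same in all larger models. Its conditions have finite codes in $V$, in which a member $\sigma\cup(C_u\setminus m)$ of $\X$ is named by $(\sigma,u,m)$. For closed $a\supseteq\omega_1$ define $P_a$ by recursion. A condition consists of a member of $\mathbb L$ and a finite function $p$ on $a\setminus\omega_1$, such that its restriction to $a(i)^+$ forces $p(i)$ to code a member of $Q_i$. The order at $i$ is likewise forced by the restriction to $a(i)^+$.

If the restriction of a condition to a closed set containing $\omega_1$ is replaced by a stronger one, the result is a stronger condition. Hence the restrictions are projections, and $P_a$ is dense in the finite support iteration of $\mathbb L$ and the $Q_i$, $i\in a\setminus\omega_1$. Let $\B$ be the completion of $P_{\omega_2}$. For closed $a$ let $\B_a$ be the complete subalgebra generated by the bits of the $r_i$, $i\in a$, and let $\pi_a$ be the projection onto it. For $a\supseteq\omega_1$ it is the completion of $P_a$. The same replacement of restrictions shows that
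\begin{enumerate}[resume=cond]
\item\label{indep} if $a,b\supseteq\omega_1$ are closed then $\pi_b(q)=\pi_{a\cap b}(q)$ for $q\in\B_a$, and the nonzero meets of an element of $\B_a$ with an element of $\B_b$ are dense in $\B_{a\cup b}$.
\end{enumerate}
We shall use one symmetry of the iteration.
\begin{enumerate}[resume=cond]
\item\label{modify} Let $a$ be countable and closed. Changing finitely many bits of the sets $C_\xi$, $\xi\notin a$, turns a generic sequence $\langle r_i:i\in a^+\rangle$ into another generic sequence, which gives the same filter on $\B_a$.
\end{enumerate}
Indeed, such a change is induced by an automorphism of a dense subset of $\mathbb L$. For $i\in a\setminus\omega_1$ it does not affect the value of $\Psi_i$, the sets $\X$ and $\X_{\varepsilon(i)}$, or the terms below $\varepsilon(i)$. So each later step forces with the same poset over the same model.

The \emph{primitive constraints of $i$} are the following countably many names. First, for each bit of $r_i$ and each of its values, there is the family that is $2^\Omega$ if the bit has this value and is empty otherwise. For $i\ge\omega_1$ there are also the $Z(N,\kappa)$ with $\kappa$ below $\varepsilon(i)$, and the $Z_{j,n}$; they are taken to be empty if $Q_i$ is not of the matching kind. Put $\varepsilon(i)=0$ for $i<\omega_1$. By Lemmas~\ref{thick}--\ref{typeII} the primitive constraints of $i$ are constraints above $\varepsilon(i)$, and they are open if $i\ge\omega_1\cdot2$. Our descriptions of the generic filters show that
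\begin{enumerate}[resume=cond]
\item\label{descr} membership of a condition of $P_{\omega_2}$ in the generic filter is equivalent to a finite conjunction of statements $\sigma\cup(C_v\setminus m)\in Z$, where $Z$ is a ground family, or is a primitive constraint of a coordinate $i$ of the condition and $v\cap\varepsilon(i)=\varnothing$.
\end{enumerate}

Let $a$ be countable and closed. Let $\Z_a$ be the countable set of $\B_a$-names for finite intersections of sections $Z/(\sigma\cup(C_v\setminus m))$, where $v\subseteq a$, and $Z$ is either a ground family or a primitive constraint of some $i\in a$ with $v\cap\varepsilon(i)=\varnothing$. They name constraints above $a\cap\omega_1$. For $u$ disjoint from $a$ and $\sigma_\xi\subseteq m$ put
\[
[u,m,\bar\sigma,\dot Z]=\bv{C_\xi\cap m=\sigma_\xi\text{ for all }\xi\in u,\text{ and }C_u\setminus m\in\dot Z}.
\]
When $\dot Z\in\Z_a$ we call this a \emph{basic event over $a$}.

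\begin{lemma}\label{basic}
Let $a$ be countable and closed. The nonzero basic events over $a$, with $u$ and $m$ as large as we wish, are dense in $\B_{a^+}$. If $\dot Z$ is any $\B_a$-name of a constraint above $a\cap\omega_1$, then $\pi_a[u,m,\bar\sigma,\dot Z]=\bv{\dot Z\ne\varnothing}$.
\end{lemma}
\begin{proof}
Let $p\in P_{a^+}$ and take a generic filter containing $p$. Write out $p$ by~\ref{descr}. Take $u$ disjoint from $a$ containing all $\xi\in\omega_1\setminus a$ that occur. Take $m$ above all integers that occur and so large that each statement $x\in Z$ of the conjunction remains true for $x\cup(C_u\setminus m)$. Here we omit the statements about single bits of $C_\xi$, $\xi\in u$, which are decided by $\sigma_\xi=C_\xi\cap m$. For $x=\sigma\cup(C_v\setminus m')$ form the section of $Z$ at
\[
\sigma\cup(C_{v\cap a}\setminus m')\cup\bigcup_{\xi\in v\setminus a}(\sigma_\xi\setminus m'),
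\]
and let $\dot Z'\in\Z_a$ name the intersection of these sections. Then $[u,m,\bar\sigma,\dot Z']$ is in the filter and is below $p$.

For the second claim, the inequality $\le$ is clear. Let $0\ne q\le\bv{\dot Z\ne\varnothing}$ with $q\in\B_a$, and take a generic filter containing $q$. Since $\varnothing\in Z$, there is an $m'\ge m$ with $C_u\setminus m'\in Z$. Replace $C_\xi\cap m'$ by $\sigma_\xi$ for $\xi\in u$. By~\ref{modify} we get a generic filter containing both $q$ and $[u,m,\bar\sigma,\dot Z]$.
\end{proof}

It follows that the nonzero values $\bv{\dot Z\ne\varnothing}$, $\dot Z\in\Z_a$, form a countable dense subset of $\B_a$.

\begin{lemma}\label{ccc}
The algebra $\B$ is ccc.
\end{lemma}
\begin{proof}
Let $\mathcal A\subseteq P_{\omega_2}$ be a maximal antichain. Let $\mathcal M$ be a countable elementary submodel containing $\mathcal A$ and the iteration, and put $a=\mathcal M\cap\omega_2$. Then $a$ is closed, $\Z_a\subseteq\mathcal M$, and $\mathcal A\cap\mathcal M\subseteq\B_a$ by~\ref{descr}. Given a condition $p$, choose a nonzero basic event below $\pi_{a^+}(p)$. Its projection to $\B_a$ belongs to $\mathcal M$, so it is compatible with some $q\in\mathcal A\cap\mathcal M$. Then $q$ is compatible with the basic event and hence with $p$. Thus $\mathcal A\subseteq\mathcal M$.
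\end{proof}

From now on we work in $V[\G]$, where $\G$ is $\B$-generic. Here $\mathfrak c=\omega_2$, and every real is the value of a ground model Borel function of countably many $r_i$. So every datum of type II, and every datum of type I on a block, has been forced with. The same is true, below $\omega_1\cdot2$, of the data of type I on $H_\alpha$ that belong to $V_{\omega_1\cdot2}$. Lemma~\ref{basic} and~\ref{modify} also give the following.

\begin{lemma}\label{persist}
Let $a$ be countable and closed, and let $\varphi$ be a statement about $\langle C_\xi:\xi<\omega_1\rangle$, with parameters in $V_a$, that is true in $V_{a^+}$. There are arbitrarily large $m$ and $u$ disjoint from $a$, and a $Z$ named in $\Z_a$ with $C_u\setminus m\in Z$, such that $\varphi$ survives every finite change of the sets $C_\xi\setminus m$, $\xi\in u$, that keeps $C_u\setminus m$ in $Z$.
\end{lemma}

\section{Countable groups in the extension}
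By Lemma~\ref{typeI} every block is a topological group with property (P). Its coordinate projections and embeddings are continuous, so it carries the product topology.

Let $\tau^*$ be the topology on $H_\alpha$ generated by the topologies of the $G_{(\alpha,m)}$, $m<\infty$, together with the open subsets of $H_\alpha$ that belong to $V_{\omega_1\cdot2}$. By Lemma~\ref{typeI} the latter sets form a base of a group topology. So $\tau^*$ is a group topology, coarser than the topology of $H_\alpha$. On a block let $\tau^*$ be its own topology.

A subset of a block is \emph{null} if it is a finite union of sets $\{g:\sum_{i\in e}g_i\in\hat F_c+K\}$, where $e\ne\varnothing$ is a set of coordinates with index $c$ and $K\subseteq G_c$ is standard. A subset of $H_\alpha$ is \emph{null} if it is a finite union of sets $F_c+K$, where $c=(\alpha,m)$ is finite and $K\subseteq G_c$ is standard.

\begin{lemma}\label{frechet}
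Let $X$ be a block or some $H_\alpha$, let $L$ be countable and compact, and let $A\subseteq X\times L$. If $(0,l)$ is in the closure of $A\setminus(S\times L)$ in $(X,\tau^*)\times L$ for every null $S$, then $(0,l)\in[A]_1$ in $X\times L$.
\end{lemma}
\begin{proof}
Let $A\in V_a$ with $a$ countable and closed, and let $V_a$ contain a metric for $L$. We first check that for a nonempty $Z$ named in $\Z_a$ the link at $\varnothing$ in $X$ contains $O\setminus S$, for some $\tau^*$-neighborhood $O$ of $0$ and some null $S$. It is enough to consider $Z=Z'/x$, with $Z'$ ground or primitive and $x\in Z'$.

The case of~\ref{g.rho} is clear. For~\ref{g.wit} and~\ref{g.sep} in a block, $g$ is in the link unless a nonempty sum of its coordinates of index $c$ lies in $\hat F_c+K_c(x,2n)$. In $H_\alpha$, condition~\ref{g.wit} excludes only points of the null set $F_c+K_c(x,n)$. Condition~\ref{g.sep} excludes only points of $(\Sigma^nx^c\setminus e)+\hat F_c+K^-_c(x,n)$, which omits $0$ and is $\tau^*$-closed by~\ref{lf}. If $Z'$ is open, the claim is clear for blocks. In $H_\alpha$, adding $g$ has the same effect on the support of $Z'$ as adding the point $(g,\dots,g)$ of a suitable block, so the link is $\tau^*$-open. The remaining primitive constraints have links that are open and belong to $V_{\omega_1\cdot2}$.

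Fix $\xi\in\omega_1\setminus a$. It suffices to find, for each $n$, a point $(g,l')\in A$ with $l'$ within $2^{-n}$ of $l$ and all coordinates of $g$ in $C_\xi\setminus n$. Suppose there is none for some $n$, and apply Lemma~\ref{persist} to this statement, with $\xi\in u$. The set of all $g$ having a coordinate in a given finite set is contained in a null set. So there is a $(g,l')\in A$ such that $l'$ is within $2^{-n}$ of $l$, the coordinates of $g$ are nonzero and above $m$ and $n$, and $\varnothing\cup g\in Z$. Choose $m'\ge m$ with $(C_u\setminus m')\cup g\in Z$. Removing $[m,m')$ from the $C_\eta$, $\eta\in u$, and adding $g$ to $C_\xi$ gives a contradiction.
\end{proof}

\begin{lemma}\label{blocks}
For every block $X$ there is a $\beta_X<\lambda$ such that $\so(X\times L)\le\beta_X$ for all countable compact $L$.
\end{lemma}
\begin{proof}
We use induction on the number of factors, starting with $\beta_X=1$. By translation and Lemma~\ref{frechet} it is enough to bound the order of $S\times L$, where $S=\{g:\sum_{i\in e}g_i\in\hat F_c+K\}$, independently of $K$ and $L$. After a linear change of coordinates $S=Y\times(\hat F_c+K)$, where the block $Y$ has fewer factors.

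Let $c=(\alpha,m)$. Put $P=F_c\times K$ if $\alpha\le\lambda$, and $P=(W_\alpha\cup\{0\})^m\times K$ if $\alpha=\lambda+1$. Then $P$ is $\rho$-compact, and summation $f$ maps it onto $\hat F_c+K$. Put $s(w)=\rk w$ if $\alpha\le\lambda$ or $w\in\Lambda_m$. For $\alpha=\lambda+1$ give the root the value $\lambda_m+2$ and the remaining nodes the value $\lambda_m+1$, and treat $0$ as a leaf. Ordering tuples lexicographically, we get $s:P\to\theta$, where $\theta<\lambda$ depends only on $c$. For $p\in P$ let $O$ be the product of $K$ and the cones of the other coordinates of $p$. It is clopen in $P$, and $s\le s(p)$ on $O$. Equality holds on a $\rho$-compact set $O'$, and by the definition of $c$-bounded sets $f[O']$ lies in a standard set.

Say that $(y_i,p_i,l_i)$ converges in $Y\times P\times L$ if $y_i$ and $l_i$ converge, $p_i$ converges in $\rho$, and $f(p_i)$ converges in $G_c$. Given $A\subseteq S\times L$, let $A'$ be its preimage and $A''=[A']_{\omega_1}$ for this convergence. Each $[A']_\eta$ is mapped into $[A]_\eta$. The image of $A''$ is closed, since $P$ is $\rho$-compact.

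We show that the points of $A''$ over $p$ are in $[A']_{(1+\beta_Y)(s(p)+1)}$, by induction on $s(p)$. The points of $A''$ over $O\setminus O'$ are reached in $(1+\beta_Y)s(p)$ steps, and limits of sequences of them in one more step. On $Y\times O'\times L$ the convergence is that of the product topology, so taking the closure there needs $\beta_Y$ further steps. The result is closed under convergence in $Y\times O\times L$. As $O$ is clopen, it contains all points of $A''$ over $O$. Thus $(1+\beta_Y)\theta<\lambda$ is a bound.
\end{proof}

The next lemma shows that any $\omega_2$ neighborhoods in a countable group give a description of all its convergent sequences by open constraints.

\begin{lemma}\label{cover}
Let $H$ be a topological group on $\omega$, let $b_0$ be countable and closed, and let $I_0\in V$ be a set of $\omega_2$ coordinates. Let $U_\delta$, $\delta\in I_0$, be neighborhoods of $1$. There are a countable closed $a\supseteq b_0$, a set $I\subseteq I_0\setminus a$, and open constraints $Z^\delta_n$ and $\Theta_n\supseteq\Theta_{n,h}$ above $\varepsilon_0=a\cap\omega_1$, for $\delta\in I$, $n\in\omega$ and $h\in H$, with the following properties. The array of all $\Theta_n$ and $\Theta_{n,h}$ is in $V_a$, the constraints with the same $n$ have a common support, and
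\begin{enumerate}[resume=cond]
\item\label{c.real} an $x\in\X_{\varepsilon_0}$ is in $\Theta_n$ if and only if $x\in Z^\delta_n$ for some $\delta\in I$, and is in $\Theta_{n,h}$ if and only if $x\in Z^\delta_n$ for some $\delta\in I$ with $h\notin U_\delta$;
\item\label{c.cover} if $E\to1$ then there are $n$ and $x\in\X_{\varepsilon_0}\cap\Theta_n$ such that $x\notin\Theta_{n,h}$ for almost all $h\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $V$ choose countable closed $a_\delta\supseteq b_0$ and $\B_{a_\delta}$-names $\dot U_\delta$. By CH there is an $I$ of size $\omega_2$ such that the $a_\delta$, $\delta\in I$, form a $\Delta$-system with root $a$, where $a_\delta\cap(\omega_1\cdot2)\subseteq a$ and $I\cap a=\varnothing$.

The members of $\Z_{a_\delta}$ built only from primitive constraints of coordinates in $a_\delta\setminus a$ name open constraints. For each of them and each finite set of finite indices, take the name that equals it if this set is a support, and is empty otherwise. List these names as $\dot Z^\delta_n$. Let $\dot Z^\delta_{n,h}$ be $\dot Z^\delta_n$ if $h\notin\dot U_\delta$ and empty otherwise. We allow an extra value $h=\infty$ that is in no $U_\delta$. Since $|\B_a|\le\omega_1$, we may shrink $I$ so that the support assigned to $\dot Z^\delta_n$ and the values
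\[
q(n,h,\sigma)=\pi_a\bv{\sigma\in\dot Z^\delta_{n,h}},\qquad\sigma\in[\Omega]^{<\omega},
\]
do not depend on $\delta$. Let $\Theta_{n,h}$ be the family whose finite members are the $\sigma$ with $q(n,h,\sigma)\in\G$, and let $\Theta_n=\Theta_{n,\infty}$. We claim that for $\dot x=\sigma\cup(C_u\setminus m)$ with $u\cap a=\varnothing$,
\begin{equation}
\pi_{a^+}\bv{\dot x\in\dot Z^\delta_{n,h}}=\bv{\dot x\in\dot\Theta_{n,h}}.\tag{$*$}
\end{equation}
The inequality $\le$ is clear. Let $p=[u',m',\bar\sigma,\dot Z]$ be a nonzero basic event over $a$ below the right side, with $u'\supseteq u$, $m'\ge m$ and $\sigma\subseteq m'$. It decides $s=\dot x\cap m'$, so $\pi_a(p)=\bv{\dot Z\ne\varnothing}\le q(n,h,s)$. Hence $\dot Z'=\dot Z\cap(\dot Z^\delta_{n,h}/s)$ is nonempty with a nonzero Boolean value. By Lemma~\ref{basic}, applied to $a_\delta$, the event $[u',m',\bar\sigma,\dot Z']$ is nonzero. It is below both $p$ and $\bv{\dot x\in\dot Z^\delta_{n,h}}$, which proves $(*)$.

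Let $b\supseteq a$ be countable and closed. For all but countably many $\delta\in I$ we have $a_\delta\cap b=a$, and then by~\ref{indep} we may replace $\pi_{a^+}$ by $\pi_{b^+}$ in $(*)$. Every condition belongs to some $\B_{b^+}$, so~\ref{c.real} follows by density. In turn~\ref{c.real} shows that the $\Theta_{n,h}$ are open constraints with the required supports.

Let $E\to1$. Choose $b$ with $E\in V_b$, a $\delta$ as above, and $k$ with $E\setminus k\subseteq U_\delta$. By~\ref{indep} and Lemma~\ref{basic} this inclusion is forced by a member of $\G$ that is the meet of some $p\in\B_{b^+}$ and a basic event over $a_\delta$. The parts of this event that concern initial segments of the $C_\xi$, ground families, and coordinates in $a$ belong to $\B_{a^+}$ and can be absorbed into $p$. So the inclusion is forced by some $p\wedge\bv{\dot x\in\dot Z^\delta_n}\in\G$, where $\dot x=C_u\setminus m$. For every $h$,
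\[
p\wedge\bv{h\in\dot E\setminus k}\wedge\bv{\dot x\in\dot Z^\delta_{n,h}}=0.
\]
Projecting to $\B_{b^+}$ shows that $x\notin\Theta_{n,h}$ for all $h\in E\setminus k$, while $x\in\Theta_n$.
\end{proof}

\begin{lemma}\label{none}
In $V[\G]$ there is no countable sequential group $H$ such that $\lambda+1<\so(H)<\omega_1$.
\end{lemma}
\begin{proof}
Suppose $H$ is such a group on $\omega$. Take $d$ and the pairs $(\nu,D_\nu)$ from Lemma~\ref{test}. Let $b_0$ be a countable closed set such that $V_{b_0}$ contains them and the group operation. In $V_{b_0}$ enumerate each set $\{w\in D_\nu:d(w,\nu)<2^{-k}\}$. For each Cohen coordinate $\delta$ with empty memory use $r_\delta$ to choose a point $p_\delta(\nu,k)$ generically from each of these sets. By~\ref{t.closed} there is a closed neighborhood $U_\delta$ of $1$ such that $U_\delta^{-1}U_\delta$ contains no $p_\delta(\nu,k)$. Apply Lemma~\ref{cover}. For $\delta\in I$ the real $r_\delta$ is Cohen over $V_{a^+}$, so
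\begin{enumerate}[resume=cond]
\item\label{cohen} no subset of $U_\delta^{-1}U_\delta$ that belongs to $V_{a^+}$ contains a forbidden sequence.
\end{enumerate}

Let $n\in\omega$, $x\in\X_{\varepsilon_0}$, let $X$ be a block, and put
\[
R=\{(g,h)\in X\times H:x\cup g\notin\Theta_{n,h}\}\in V_{a^+}.
\]
We claim that
\begin{enumerate}[resume=cond]
\item\label{small} each $g\in X$ with $x\cup g\in\Theta_n$ has a neighborhood $N$ such that $R[N]$ is nowhere dense.
\end{enumerate}
Let $O_\delta$ be the link of $Z^\delta_n$ at $x$ in $X$. By~\ref{c.real} the complement of $R$ is $\bigcup_{\delta\in I}O_\delta\times(H\setminus U_\delta)$, so $R$ is closed. Fix $\delta$ with $g\in O_\delta$ and a closed neighborhood $N_0\subseteq O_\delta$ of $g$. We have $R[O_\delta]\subseteq U_\delta$. A sequence in $N_0$ converging to some $g'$ has a subsequence in a set $K'=K\cap(g'+B_k)\subseteq O_\delta$ with $K$ standard. If $h\in R[N_0]$ then $h^{-1}R[K']$ is a subset of $U_\delta^{-1}U_\delta$ that belongs to $V_{a^+}$. By~\ref{cohen} and Lemma~\ref{blocks} we can therefore apply~\ref{t.nwd} to $R\cap(N_0\times H)$. This gives~\ref{small}. Fix one such set $R[N]$ for each $n$, $x$, $X$ and $g$.

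Take a tree $T$ of rank greater than $\so(H)$, and list its non-leaves as $\nu_s$, $s\in\omega$, with parents before children. We place $T$ inside $H$, with the root at $1$, and choose countable closed sets $a=a_0\subseteq a_1\subseteq\cdots$. Put $\varepsilon_s=a_s\cap\omega_1$. Let $\X^s$ be the countable set of all $\sigma\cup(C_u\setminus m)$ with $u\subseteq[\varepsilon_0,\varepsilon_s)$. At step $s$ use Lemma~\ref{nwd} to choose a sequence $\ell_s\to\nu_s$ that has finite intersection with every left translate of each set $R[N]$ fixed for an $x\in\X^s$. The points used earlier form a nowhere dense set, so $\ell_s$ can be chosen to avoid them. Make $\ell_s$ the set of children of $\nu_s$, and choose $a_{s+1}$ with $\ell_s\in V_{a_{s+1}}$. Let $\varepsilon=\sup\varepsilon_s$.

We now define a datum of type II. For $j=(n,h,x)$ with $h\in H$ and $x\in\bigcup_s\X^s$, let $s(j)$ be the least $s$ with $x\in\X^s$. Put $\Theta^j=\Theta_n/x$ and
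\[
\Theta^j_t=
\begin{cases}
\Theta_{n,h^{-1}t}/x&\text{if }t\in\ell_s\text{ for some }s\ge s(j),\\
\Theta^j&\text{otherwise.}
\end{cases}
\]
Close this system under the operations $Z\mapsto Z^\kappa$ as~\ref{d.thick} requires. By Lemma~\ref{thick} we get countably many open constraints above $\varepsilon$, and~\ref{d.supp} holds. For every $j$ and $s$,
\begin{enumerate}[resume=cond]
\item\label{legs} if $\sigma$ is finite, $g_i\to g$ in a block, $\sigma\cup g\in\Theta^j$, and $t_i\in\ell_s$ are distinct, then $\sigma\cup g_i\in\Theta^j_{t_i}$ for almost all $i$.
\end{enumerate}
For $j=(n,h,x)$ this follows from the openness of $\Theta^j$ if $s<s(j)$. If $s\ge s(j)$ it follows from the choice of $\ell_s$, since $x\cup\sigma\in\X^s$. To see that~\ref{legs} is preserved by $Z\mapsto Z^\kappa$, let $\sigma\cup g\in(\Theta^j)^\kappa$, and suppose that $g'_i\in\kappa(\sigma\cup g_i)$ and $\sigma\cup g_i\cup g'_i\notin\Theta^j_{t_i}$ for infinitely many $i$. By~\ref{k.cont} we may assume $g_i'\to g'\in\kappa(\sigma\cup g)$. Then $\sigma\cup g\cup g'\in\Theta^j$, contradicting~\ref{legs} for $j$.

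It remains to check~\ref{d.proper}. Let $p$ consist of the pairs $(j_i,x_i)$, where $x_i=\sigma_i\cup(C_{u_i}\setminus m_i)$, and suppose no $t\in\ell_s\setminus k$ is allowed by $p$. The set $\ell_s$ and the array of all $\Theta^{j_i}_t$, $t\in\ell_s$, belong to some $V_{a_{s'}}$. Apply Lemma~\ref{persist} to $a_{s'}$ and our supposition, with $u\supseteq\bigcup u_i$ and $m$ above all $m_i$ and $\sigma_i$. By~\ref{legs}, for the trivial block, there is a $t\in\ell_s\setminus k$ with $x_i\cap m\in\Theta^{j_i}_t$ for all $i$. Choose $m'\ge m$ such that $(x_i\cap m)\cup(C_{u_i}\setminus m')\in\Theta^{j_i}_t$ for all $i$. Removing $[m,m')$ from the $C_\xi$, $\xi\in u$, makes $t$ allowed, a contradiction.

So this datum was forced with at some stage. Let $M$ be the resulting set, and let $E\subseteq M$ converge to $h\in H$. Apply~\ref{c.cover} to $h^{-1}E$, and write the resulting $x$ as $x'\cup x''$ with $x'\in\bigcup_s\X^s$ and $x''\in\X_\varepsilon$. For $j=(n,h,x')$ we have $x''\in\Theta^j$, so by~\ref{M} $x''\in\Theta^j_t$ for almost all $t\in E$. On the other hand $x''\notin\Theta^j_t$ for almost all $t\in E\cap\bigcup_{s\ge s(j)}\ell_s$. Hence this intersection is finite.

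Since each $M\cap\ell_s$ is infinite, $T$ has a subtree contained in $M\cup\{1\}$. We have shown that each convergent sequence in this subtree has a subsequence in a leg. By Lemma~\ref{tree}, $\so(H)$ is at least the rank of $T$, which contradicts the choice of $T$.
\end{proof}

\section{Groups of order at most $\lambda+1$}
\begin{lemma}\label{exist}
In $V[\G]$, for $2\le\alpha\le\lambda+1$, $H_\alpha$ is a countable sequential topological group and $\so(H_\alpha)=\alpha$.
\end{lemma}
\begin{proof}
Unless stated otherwise, sequential closures are taken in $H_\alpha$, and $c=(\alpha,m)$ is a finite index. We need two facts.
\begin{enumerate}[resume=cond]
\item\label{h.same} If $K\subseteq H_\alpha$ is standard, a sequence in $F_c+K$ that converges in $G_c$ has a subsequence that converges in $H_\alpha$. A convergent sequence of nodes in $F_c$ has a subsequence in a leg.
\item\label{h.local} For each null $S\subseteq H_\alpha$ there are a $\tau^*$-closed $\tau^*$-neighborhood $O$ of $0$, a finite $c$, and a standard $K\subseteq H_\alpha$ with $S\cap O\subseteq F_c+K$.
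\end{enumerate}
The first follows from~\ref{g.wit}. For the second, note that
\[
F_c+K_c(x,n)\subseteq F_c+K^-_c(x,n)+\Sigma^nx^c .
\]
By~\ref{lf} a $\tau^*$-neighborhood of $0$ meets only finitely many of the translates of $F_c+K_c^-(x,n)$ that appear here. If $\alpha\le\lambda$ then $K^-_c(x,n)$ lies in a standard subset of $H_\alpha$. If $\alpha=\lambda+1$ then $W^n_c$ lies in the union of the leg of the root and some $\Lambda_{m'}$. So $F_c+K_c^-(x,n)\subseteq F_{c'}+K$ for a larger finite $c'$ and a standard $K\subseteq H_\alpha$. The sets $F_{(\alpha,m)}$ increase with $m$, and~\ref{h.local} follows.

Let $0$ be in the $\tau^*$-closure of $A$. We show that $0\in[A]_\alpha$. By translation this proves that the topology of $H_\alpha$ is the group topology $\tau^*$, and that $\so(H_\alpha)\le\alpha$.

Suppose $\alpha\le\lambda$ and $0\notin[A]_1$. By Lemma~\ref{frechet} and~\ref{h.local} we may assume $A\subseteq F_c+K$ with $K\subseteq H_\alpha$ standard. This set is $\rho$-compact, and $0$ is in the closure of $A$ in $G_c$. By~\ref{h.same}, $0\in[A]_{\omega_1}$. Let $A'$ be the preimage of $A$ in $F_c\times K$ under addition. As $K$ is compact, some $(\nu,k)\in[A']_{\omega_1}$ has sum $0$. Each convergent sequence in $F_c\times K$ has a subsequence in the product of a leg and $K$, which is metrizable. It follows by induction on $\rk\nu$ that each $(\nu,k)\in[A']_{\omega_1}$ is in $[A']_{\max\{1,\rk\nu\}}$. Indeed, this is clear if $\rk\nu\le1$. Otherwise $(\nu,k)$ is the limit of a sequence whose terms are in $A'$ or are points of $[A']_{\omega_1}$ over children of $\nu$. Thus $0\in[A]_\alpha$.

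Suppose $\alpha=\lambda+1$ and $0\notin[A]_{\lambda+1}$. Apply Lemma~\ref{frechet} to $[A]_\lambda$. Together with~\ref{h.local} it gives a $\tau^*$-closed $\tau^*$-neighborhood $O$ of $0$ with $[A]_\lambda\cap O\subseteq F_c+K$. By~\ref{h.same} and induction on $\eta<\lambda$, the $\eta$-th sequential closure of $A\cap O$ in $G_c$ is contained in $[A\cap O]_\eta\subseteq F_c+K$. But $0$ is in the closure of $A\cap O$ in $G_c$, and $\so(G_c)<\lambda$ by Lemma~\ref{blocks}. So $0\in[A]_\lambda$, a contradiction.

We turn to the lower bounds. If $\alpha\le\lambda$, each tree of $W_\alpha$ lies in some $F_c$, so $\so(H_\alpha)\ge\alpha$ by~\ref{h.same} and Lemma~\ref{tree}. Let $\alpha=\lambda+1$ and let $A$ be the set of leaves of $W_\alpha$. For $\eta<\lambda$ the nodes of rank at most $\eta$ lie in some $\Lambda_m\subseteq F_{(\alpha,m)}$. By~\ref{h.same} and induction, $[A]_\eta$ is the set of these nodes. Hence the root is in $\overline A\setminus[A]_\lambda$.
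\end{proof}

The orders $0$, $1$ and $\omega_1$ are attained by countable groups in ZFC. Together with Lemmas~\ref{ccc}, \ref{none} and~\ref{exist} this gives the main result.

\begin{theorem}\label{main}
Assume CH, and let $\lambda$ be an infinite countable ordinal closed under multiplication. There is a ccc extension with $\mathfrak c=\omega_2$ in which an ordinal $\alpha$ is the sequential order of a countable sequential group if and only if $\alpha\le\lambda+1$ or $\alpha=\omega_1$.

In particular, it is consistent that there is a countable sequential group of order $\omega+1$ and none of order $\omega+2$.
\end{theorem}

The construction keeps all finite products of the auxiliary groups sequential and of countable order (Lemma~\ref{blocks}). This is where the closure of $\lambda$ under multiplication is used, and it is the reason why the method does not separate two finite orders.

\begin{question}
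Does the existence of a countable sequential group of order $2$ imply the existence of one of order $3$?
\end{question}

\begin{question}
Do the countable ordinals that are sequential orders of countable groups always form an initial segment?
\end{question}

Lemma~\ref{none} concerns countable groups only, and by~\cite{SC} uncountable groups may behave differently.

\begin{question}
Is it consistent that the intermediate sequential orders of groups of arbitrary size form a nonempty bounded subset of $\omega_1$?
\end{question}

\end{document}
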